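\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Irregularity of the dimension of limit sets]{Irregularity of the dimension of limit sets of infinitely generated quasi-Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ruelle, the Hausdorff dimension of the limit set varies real analytically when a cocompact Fuchsian group is deformed. We show that this fails for every infinitely generated torsion free Fuchsian group of the first kind. For groups of divergence type we obtain an exact asymptotic formula for the dimension, which extends McMullen's formula to surfaces of infinite area. We also show that, on an open dense subset of the Teichm\"uller space of such a surface, the dimension obeys no power law.
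\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a torsion free Fuchsian group of the first kind acting on the unit disk $\D$, and let $X=\D/\Gamma$. Denote by $M(\Gamma)$ the set of $\Gamma$--invariant Beltrami coefficients $\mu$ on the sphere, $\|\mu\|_\infty<1$, that vanish on $\D$. A quasiconformal map $f_\mu$ with coefficient $\mu$ conjugates $\Gamma$ to a quasi-Fuchsian group whose limit set is $\Lambda_\mu=f_\mu(\partial\D)$. The group $\Gamma$ has \emph{Ruelle's property} if the Hausdorff dimension $\HD(\Lambda_{\mu_t})$ is real analytic in $t$ for every holomorphic family $(\mu_t)$ in $M(\Gamma)$. Our aim is to decide which groups have this property.

Cocompact groups have it by Ruelle's theorem \cite{Ru}, which rests on Bowen's formula \cite{Bo}. Finitely generated groups with cusps are treated by Huo and Zinsmeister \cite{HZ}. The first groups without the property were found by Astala and Zinsmeister \cite{AZ1,AZ2}. They are of \emph{convergence type}, that is, $\sum_{\gamma\in\Gamma}(1-|\gamma(0)|)<\infty$, and the failure was extended to all groups of this type in \cite{HZ}. Groups of \emph{divergence type} are harder, since for them the dimension exceeds one as soon as the limit set is not a circle \cite{Bi1}. Answering a question of Astala and Zinsmeister, Bishop \cite{Bi3,Bi4} showed that analyticity fails for those which have ``big deformations near infinity''. This covers the noncompact surfaces with injectivity radius bounded below. He also gave groups to which his criterion does not apply. We remove all geometric assumptions.

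\begin{thm}\label{main}
Let $\Gamma$ be an infinitely generated torsion free Fuchsian group of the first kind. Then there is $\mu\in M(\Gamma)$ such that $t\mapsto\HD(\Lambda_{t\mu})$ is not real analytic on $(-1,1)$. If $\Gamma$ is of divergence type, then $\mu$ can be chosen such that analyticity fails at $t=0$.
\end{thm}

Together with the finitely generated case, this says that a torsion free group of the first kind has Ruelle's property if and only if it is finitely generated. We do not consider groups of the second kind.

\begin{rem}\rm
The paper \cite{HZ} also asserts that some infinitely generated group has Ruelle's property. As we recall it, the example uniformizes the complement in $\C$ of a sparse sequence tending to infinity. Such a group is of the first kind, so that assertion is incompatible with Theorem \ref{main}. Our proofs use no result of \cite{HZ}.
\end{rem}

The guiding idea comes from Mayer, Skorulski and Urba\'nski \cite{MSU}, who showed that Ruelle's theorem breaks down for non-autonomous iteration. They perturb the $n$-th map of a sequence according to a sign $s_n$. The perturbation is small in $l^\infty$ whatever the signs are, and signs that alternate on longer and longer blocks pull the lower and the upper pressure apart. A surface of infinite area offers the same freedom, with the distance to a base point in the role of time. However, the effect of a remote perturbation may now be extremely small, and we need a precise formula in order to detect it.

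We use the hyperbolic metric $\rho|dz|$, $\rho=2/(1-|z|^2)$. For a holomorphic quadratic differential $\phi$ on $X$ put $[\phi]=|\phi|\rho^{-2}$, and let $\|\phi\|_p$ be the norm of this function in $L^p(X)$. If $\|\phi\|_\infty<1/2$, then $\phi$ is the Schwarzian derivative of $f_\mu|_\D$, where $\mu\in M(\Gamma)$ is the Ahlfors--Weill coefficient of $\phi$ \cite{AW}. This coefficient is linear in $\phi$ and has norm $2\|\phi\|_\infty$. We then write $f_\phi$, $\Gamma_\phi$, $\Lambda_\phi$ for the map, the group and its limit set, and
$$\kappa(\phi)=\HD(\Lambda_\phi)-1 .$$
Call $\phi$ \emph{localized} if $[\phi]^2\le Cg$ for some constant $C$, where
$$g(z)=\sum_{\gamma\in\Gamma}(1-|\gamma(z)|^2)^2 .$$
Poincar\'e series of polynomials are examples. Finally, for $E>0$, consider the capacity
$$Q_X(E)=\inf\Big\{\int_X|\nabla u|^2+E\int_Xu^2\;;\;u\in H^1(X),\ u=1\text{ on a fixed ball}\Big\}.$$

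\begin{thm}\label{asymp}
If $\Gamma$ is of divergence type and $\phi\ne0$ is localized, then $\kappa(t\phi)>0$ for small $t\neq0$ and
$$Q_X\big(\kappa(t\phi)\big)\sim\tfrac23\,\|\phi\|_2^2\,|t|^2\quad\text{as } t\to0 .$$
\end{thm}

If $X$ has finite area, then $Q_X(E)\sim E\area(X)$. For compact $X$ we thus recover the relation between dimension and the Weil--Petersson metric due to Bridgeman and Taylor \cite{BT} and McMullen \cite{Mc}. In infinite area the statement resembles Simon's weak coupling asymptotics for Schr\"odinger operators \cite{Si}.

The direction in Theorem \ref{main} has in general to be chosen with care. For most surfaces of divergence type, every localized direction will do. Here the block argument of \cite{MSU} applies almost literally.

\begin{thm}\label{generic}
Let $\Gamma$ be infinitely generated and of divergence type. There is an open and dense subset $\Omega$ of the Teichm\"uller space of $X$ such that, for every $X'\in\Omega$ and every localized $\phi\neq0$ on $X'$, there are no $a,N>0$ with $\kappa(t\phi)\sim at^N$ as $t\to0^+$.
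\end{thm}

\section{Quasi-Fuchsian deformations}

Let $o\in X$ be the image of $0$, let $d(x)=\dist(o,x)$ and $X_R=\{d\le R\}$. Integrals over $X$ refer to hyperbolic area, test functions are real, and
$$D(u)=\int_X|\nabla u|^2,\qquad N_E(u)=D(u)+E\|u\|_2^2 .$$
The letter $Y$ always denotes a compact subset of $X$ with nonempty interior, and $u_Y$ is the mean of $u$ over $Y$. Positive constants $C,c$ may change from line to line.

We recall some classical facts. The group $\Gamma$ is finitely generated if and only if $X$ has finite area. It is of convergence type if and only if $X$ has a Green function, and then
\begin{equation}\label{transient}
\int_Yu^2\le C_YD(u)\quad\text{for all } u\in H^1(X).
\end{equation}
In the divergence case there are compactly supported functions $u$, equal to $1$ on $Y$, with $D(u)$ arbitrarily small. See \cite{Gr}.

\subsection{Dimension and the bottom of the spectrum}
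Let $\delta(G)$ be the critical exponent of a non-elementary torsion free Kleinian group $G$, and $\Lambda(G)$ its limit set.

\begin{fact}[Bishop--Jones \cite{BJ}]\label{BJ}
The conical limit set of $G$ has dimension $\delta(G)$. If $G$ is finitely generated and is the algebraic limit of Kleinian groups $G_n$, then $\HD(\Lambda(G))\le\liminf\HD(\Lambda(G_n))$.
\end{fact}

\begin{fact}[Sullivan \cite{Su}]\label{Sul}
The bottom of the spectrum of $-\Delta$ on $\HH^3/G$ is $\delta(G)(2-\delta(G))$ if $\delta(G)\ge1$, and $1$ otherwise.
\end{fact}

\begin{fact}[Epstein \cite{Ep}; see also {\cite[Section 3]{BBB}}]\label{Eps}
If $\|\phi\|_\infty<1/2$, then $\HH^3/\Gamma_\phi$ is isometric to $X\times\R$ with the metric
\begin{equation}\label{metric}
dr^2+|B\,dx|^2,\qquad B=\cosh r\cdot I+e^{-r}A_\phi .
\end{equation}
Here $A_\phi$ is a self-adjoint endomorphism of $TX$ which is real linear in $\phi$ and has eigenvalues $\pm[\phi]$.
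\end{fact}

Indeed, \eqref{metric} is the pull-back of the hyperbolic metric by Epstein's equivariant map $\D\times\R\to\HH^3$. It is complete, and so this map is an isometry. No finiteness condition on $\Gamma$ is involved.

Let $\lambda(\phi)$ be the bottom of the spectrum of \eqref{metric}. Let $\cB$ be the set of $\phi$ such that $\|\phi\|_\infty\le1/10$ and $[\phi](x)\to0$ as $d(x)\to\infty$. Since $K$--quasiconformal maps are $1/K$--H\"older, $\kappa$ is continuous on $\cB$ for the sup-norm. The next lemma is a variant of a result of Bishop \cite{Bi2}.

\begin{lem}\label{dimspec}
$\lambda(\phi)=1-\kappa(\phi)^2$ for every $\phi\in\cB$.
\end{lem}

\begin{proof}
By Fact \ref{Sul}, we have to show that $\HD(\Lambda_\phi)=\max\{1,\delta(\Gamma_\phi)\}$. The conjugacy $f=f_\phi$ preserves conical points. By Fact \ref{BJ}, it is enough to see that the image of the non-conical points has dimension at most one.

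Normalize $f(z)=z+O(z^3)$. For $|\xi|=1$ put $z_\tau=(1-e^{-\tau})\xi$ and $p(\tau)=e^{-\tau}|f''/f'|(z_\tau)$. From $(f''/f')'=\phi+\frac12(f''/f')^2$ we get
$$p'\le-p+\tfrac12p^2+4[\phi](z_\tau),\qquad p(0)=0 .$$
Hence $p\le3/5$, and $f$ is bounded on $\D$. If $\xi$ is not conical, then $z_\tau$ leaves every compact subset of $X$. So $[\phi](z_\tau)\to0$, and therefore $p(\tau)\to0$. It follows that $|f(z_\tau)-f(\xi)|=O(e^{-(1-\ep)\tau})$ for every $\ep>0$. By quasisymmetry, $|f(\xi')-f(\xi)|\le C_{\xi,\ep}|\xi'-\xi|^{1-\ep}$ for $\xi'\in\partial\D$. Thus the non-conical points form a countable union of sets on which $f$ is $(1-\ep)$--H\"older.
\end{proof}

\subsection{Localized differentials}
Suppose that the hyperbolic unit disks centered on an orbit $\Gamma w$ overlap at most $m$ times. Comparison with an integral gives
\begin{equation}\label{tail}
\sum_{\gamma\,:\,\dist(z,\gamma w)\ge R}e^{-2\dist(z,\gamma w)}\le Cme^{-R}\quad\text{for all } z\in\D,\ R\ge0 .
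\end{equation}
The number $m$ is controlled by a lower bound for the injectivity radius at $w$. In particular $g(x)\le Ce^{-d(x)}$. Also $\int_Xg=4\pi$. So a localized differential is square integrable, and its small multiples belong to $\cB$.

\begin{lem}\label{hardy}
There are $Y$ and $C$ such that $\int_Xg\,(u-u_Y)^2\le CD(u)$ for all $u\in H^1(X)$. If $\Gamma$ is of convergence type, then also $\int_Xg\,u^2\le CD(u)$.
\end{lem}

\begin{proof}
The function $p=(1-|z|^2)^2$ satisfies $\Delta p=2p-4p^{3/2}$ and $|\nabla p|\le2p$. Summing over $\Gamma$ we get $|\nabla g|\le2g$, $|\Delta g|\le 2g$ and $\Delta g\ge2g-4g^{3/2}$. So $\Delta g\ge g$ outside some smooth connected compact domain $Y$. Let $v$ be smooth and constant outside a compact set. As $X$ is complete and $g$ is integrable, we can integrate by parts:
$$\int_Xgv^2-C\int_Yv^2\le\int_Xv^2\Delta g\le4\int_Xg|v||\nabla v|\le\frac12\int_Xgv^2+8\|g\|_\infty D(v).$$
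Take $v=u-u_Y$ and use the Poincar\'e inequality on $Y$, or take $v=u$ and use \eqref{transient}. This proves both claims for $u\in C_c^\infty(X)$, and these functions are dense in $H^1(X)$.
\end{proof}

Our remote perturbations will be the Poincar\'e series
$$\psi_w(z)=\frac3\pi(1-|w|^2)^2\sum_{\gamma\in\Gamma}\frac{\gamma'(z)^2}{(1-\bar w\gamma(z))^4},\qquad w\in\D .$$
They satisfy $[\psi_w](z)\le C\sum_\gamma e^{-2\dist(z,\gamma w)}$, and so they are localized. If $x\in X$ is the image of $w$, then \eqref{tail} yields
\begin{equation}\label{peak}
[\psi_w](y)\le Ce^{-\dist(x,y)},
\end{equation}
where $C$ depends only on a lower bound for the injectivity radius at $x$. Unfolding and the Bergman reproducing formula give $\langle\phi,\psi_w\rangle_{L^2(X)}=\phi(w)\rho(w)^{-2}$ for every bounded $\phi$. Hence the \emph{Bergman density} $\beta(x)=\|\psi_w\|_2^2$ satisfies
\begin{equation}\label{bergman}
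\beta(x)=[\psi_w](x)\quad\text{and}\quad[\phi](x)^2\le\beta(x)\|\phi\|_2^2\quad\text{for localized }\phi .
\end{equation}

\section{Spectrum, capacity and dimension}

\subsection{Reduction to the surface}
We first eliminate the variable $r$ from the spectral problem.

\begin{prop}\label{reduction}
There are absolute constants $\ep_0,C_0>0$ such that the following holds for $\phi\in\cB$ with $0<\ep=\|\phi\|_\infty\le\ep_0$ and for $E>0$.
\begin{enumerate}
\item If $(\frac23-C_0\ep)\int_X[\phi]^2u^2>N_E(u)$ for some $u\in H^1(X)$, then $\kappa(\phi)>E$.
\item If $(\frac23+C_0\ep)\int_X[\phi]^2u^2\le N_E(u)$ for all $u\in H^1(X)$, then $\kappa(\phi)\le E$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $k=[\phi]$ and $b^2=\det B=\cosh^2r-k^2e^{-2r}$. The function $y=b^2$ satisfies $y_{rr}=4y-2$ and $y_r^2=4(y^2-y+k^2)$. Therefore
$$b_{rr}/b=1-k^2b^{-4}.$$
Write a test function on $X\times\R$ as $v=U/b$. The volume density of \eqref{metric} is $b^2$, and $\int v_r^2b^2dr=\int(U_r^2+U^2b_{rr}/b)\,dr$. By Lemma \ref{dimspec}, $\kappa(\phi)>E$ if and only if the form
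$$\cF(U)=\iint U_r^2+E^2U^2+\big|B^{-1}(\nabla U-U\nabla\log b)\big|^2-k^2b^{-4}U^2$$
takes a negative value. Here $\nabla$ is the gradient on $X$, and the integral is taken with respect to the product measure.

Let $\omega=\cosh^{-2}r$, so that $\int\omega\,dr=2$ and $\int\omega^2dr=4/3$. We have $B=\cosh r\,(I+O(\ep))$. Cauchy's estimate shows that $k$ is $C\ep$--Lipschitz, whence $|\nabla\log b|\le C\ep k$. Since $2k|U||\nabla U|\le|\nabla U|^2+k^2U^2$, we obtain
\begin{equation}\label{form}
\cF(U)=(1+O(\ep))\,\cN(U)-\iint(\omega^2+O(\ep)\omega)\,k^2U^2,
\end{equation}
where $\cN(U)=\iint U_r^2+E^2U^2+\omega|\nabla U|^2$.

In case (1) we have $E<\ep^2$. The function $U=e^{-E|r|}u(x)$ is admissible by density. It satisfies $\cN(U)\le2N_E(u)$, and the last integral in \eqref{form} is at least $(\frac43-C\ep)\int k^2u^2$. So $\cF(U)<0$ if $C_0$ is large enough.

In case (2), let $U$ be smooth with compact support and put $u=\frac12\int U\omega\,dr$. Then $2|\nabla u|^2\le\int\omega|\nabla U|^2dr$ and
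$$2Eu^2\le2E\sup_rU^2\le2E\int|UU_r|\,dr\le\int(U_r^2+E^2U^2)\,dr .$$
Hence $\cN(U)\ge2N_E(u)$. Moreover $\int\omega(U-u)^2dr\le C\int U_r^2dr$. Using $k\le\ep$ and $U^2\le(1+\ep)u^2+(1+\ep^{-1})(U-u)^2$, we bound the last integral in \eqref{form} by $(\frac43+C\ep)\int k^2u^2+C\ep\,\cN(U)$. So $\cF(U)\ge0$ if $C_0$ is large enough.
\end{proof}

\subsection{Capacity}
In this subsection $\Gamma$ is of divergence type. Let $Q(E;Y)$ be the infimum of $N_E(u)$ over all $u\in H^1(X)$ with $u=1$ on $Y$. Let $Q^*(E;Y)$ be the infimum under the weaker condition $u_Y=1$. The function $Q(\cdot\,;Y)$ is concave, is at least $E\area(Y)$, and tends to $0$ with $E$. It is thus an increasing homeomorphism of $(0,\infty)$.

\begin{lem}\label{cap}
For every $Y$ we have $Q(E;Y)\sim Q^*(E;Y)\sim Q_X(E)$ as $E\to0$. Moreover $Q_X(E)/E\to\area(X)\in(0,\infty]$.
\end{lem}

\begin{proof}
The minimizer $u_E$ for $Q^*(E;Y)$ solves
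$$(E-\Delta)u_E=Q^*(E;Y)\,\mathbf 1_Y/\area(Y).$$
Since $D(u_E)\le Q^*(E;Y)\le Q(E;Y)\to0$, the Poincar\'e inequality gives $u_E\to1$ locally in $L^2$. By elliptic regularity the convergence is locally uniform. Given $Y'$ and $a>1$, the function $\min\{1,au_E\}$ therefore equals $1$ on $Y'$ for small $E$, and then $Q(E;Y')\le a^2Q^*(E;Y)$. As $Y$, $Y'$ and $a$ are arbitrary, the first claim follows. The second one results from $E\area(Y)\le Q(E;Y)\le E\area(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymp}]
Put $m=\frac23\|\phi\|_2^2|t|^2$ and $k=[t\phi]$. Fix $a>1$ and define $E_\pm$ by $Q_X(E_\pm)=a^{\pm1}m$. These numbers tend to $0$ with $t$. It suffices to show that $E_-<\kappa(t\phi)\le E_+$ for small $t\ne0$.

Choose $Y'$ with $\int_{Y'}[\phi]^2\ge a^{-1/2}\|\phi\|_2^2$. By Lemma \ref{cap} there is $u$, equal to $1$ on $Y'$, with $N_{E_-}(u)=(1+o(1))m/a$. Since $\frac23\int k^2u^2\ge a^{-1/2}m$, Proposition \ref{reduction}(1) gives the lower bound.

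Now take $Y$ from Lemma \ref{hardy}. Every $u\in H^1(X)$ satisfies $u^2\le\sqrt a\,u_Y^2+C_a(u-u_Y)^2$ and $u_Y^2\le N_{E_+}(u)/Q^*(E_+;Y)$. Hence
$$\frac23\int_Xk^2u^2\le\Big(\frac{\sqrt a\,m}{Q^*(E_+;Y)}+C|t|^2\Big)N_{E_+}(u).$$
The factor in parentheses tends to $a^{-1/2}<1$, and Proposition \ref{reduction}(2) gives the upper bound.
\end{proof}

\begin{cor}\label{power}
Suppose that $\kappa(t\phi)\sim at^N$ as $t\to0^+$, for some localized $\phi\ne0$ and some $a,N>0$. Then $Q_X(E)\sim cE^{2/N}$ for some $c>0$, and
$$\kappa(t\psi)\sim a\big(\|\psi\|_2/\|\phi\|_2\big)^Nt^N\quad\text{for every localized }\psi\ne0.$$
If $X$ has infinite area, then $N>2$. The hypothesis holds, with an integer $N$, whenever $t\mapsto\kappa(t\phi)$ is real analytic at $0$.
\end{cor}

\begin{proof}
By continuity $\kappa(t\phi)$ takes all small positive values. So Theorem \ref{asymp} gives $Q_X(E)\sim\frac23\|\phi\|_2^2(E/a)^{2/N}$. Now apply the same theorem to $\psi$. The inequality $N>2$ comes from Lemma \ref{cap}. The last claim holds because $\kappa(0)=0$ and $\kappa(t\phi)>0$ for small $t>0$.
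\end{proof}

\subsection{Remote perturbations}
By Corollary \ref{power}, the leading Taylor coefficient feels the whole $L^2$--norm of a differential, however far away its mass is located. For fixed $t\neq 0$ the dimension behaves quite differently, as Agmon's method of exponential weights \cite{Ag} shows.

\begin{lem}\label{local}
For every $\sigma\in(0,1)$ there are $\eta,c>0$, and for every $R_0>0$ there is then $C$, with the following property. If $\phi,\phi'\in\cB$ satisfy
$$\lambda(\phi)\le1-\sigma,\qquad[\phi]\le\eta\ \text{ outside }X_{R_0},\qquad[\phi-\phi']\le e^{-R}\ \text{ on }X_R,$$
then $\lambda(\phi')\le\lambda(\phi)+Ce^{-cR}$.
\end{lem}

\begin{proof}
Since $0\le\lambda\le1$, we may assume that $R$ is large. Above a point $x$, the metrics \eqref{metric} of $\phi$ and $\phi'$ are $(1+C[\phi-\phi'](x))$--bi-Lipschitz. In this proof all norms and operators refer to the metric of $\phi$, and $\lambda=\lambda(\phi)$. Comparing with the zero differential, for which $\lambda(0)=1$, we find $\eta$ such that all functions vanishing on $X_{R_0}\times\R$ have Rayleigh quotient at least $1-\sigma/2$.

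For every $\theta>0$ there is $v$ with $\|v\|=1$ and $\|(\Delta+\lambda)v\|\le\theta$. If $\zeta$ is bounded and Lipschitz, integration by parts gives
\begin{equation}\label{agmon}
\|\nabla(\zeta v)\|^2-\lambda\|\zeta v\|^2\le\|v\nabla\zeta\|^2+\theta\sup\zeta^2 .
\end{equation}
Let $c^2=\sigma/32$ and $\zeta=\exp\big(c\,(\min\{d(x),R\}-R_0)_+\big)-1$. Then $|\nabla\zeta|\le2c(\zeta+1)$, and \eqref{agmon} implies
$$\tfrac\sigma2\|\zeta v\|^2\le\tfrac\sigma4(\|\zeta v\|^2+1)+\theta\sup\zeta^2 .$$
Take $\theta\le e^{-R}$ so small that this yields $\|\zeta v\|^2\le2$. The integral of $v^2$ over $\{d\ge R-1\}\times\R$ is then at most $Ce^{-2cR}$. Apply \eqref{agmon} again, with $\zeta$ replaced by $\chi=\min\{1,(R-d(x))_+\}$. It shows that $\chi v$ has Rayleigh quotient at most $\lambda+Ce^{-2cR}$. On the support of $\chi v$ the two metrics are $(1+Ce^{-R})$--bi-Lipschitz, and the lemma follows.
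\end{proof}

\section{Groups of convergence type}

For completeness we prove the convergence case. The strategy is that of Astala and Zinsmeister: the dimension is constant near the Fuchsian point, but not everywhere. Let $\D^*$ be the exterior of the unit disk. We say that $\mu\in M(\Gamma)$ is \emph{compact} if it has compact support in $\D^*/\Gamma$.

\begin{lem}\label{flat}
If $\Gamma$ is of convergence type and $\mu$ is compact, then $\HD(\Lambda_{t\mu})=1$ for all small $t$.
\end{lem}

\begin{proof}
Let $\phi_t$ be the Schwarzian derivative of $f_{t\mu}|_\D$. For $|t|\le1/2$ we have the standard estimate
$$[\phi_t](z)^2\le C|t|^2\int_\D|\mu(1/\bar w)|^2e^{-2\dist(z,w)}\,d\area(w).$$
Let us recall its proof. By M\"obius invariance take $z=0$. After an inversion and a normalization, the map becomes $F(z)=z+b_1/z+\dots$, with Beltrami coefficient $\nu$ supported in $\overline\D$. Then $|\phi_t(0)|=6|b_1|$ and $\pi b_1=\int_\D\bar\partial F\,dx\,dy$. Since the Beurling transform is an isometry of $L^2(\C)$, we have $\|\bar\partial F\|_{L^2(\C)}\le2\|\nu\|_{L^2(\C)}$, and the estimate follows.

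As $\mu$ is compact, we get $[\phi_t]^2\le C|t|^2g$. For small $t$, Lemma \ref{hardy} shows that Proposition \ref{reduction}(2) applies to $\phi_t$ with every $E>0$.
\end{proof}

\begin{lem}\label{big}
If $\Gamma$ is infinitely generated, then $\HD(\Lambda_\mu)>1$ for some compact $\mu$.
\end{lem}

\begin{proof}
Take an incompressible compact pair of pants in $\D^*/\Gamma$. Its group is free of rank two and is generated by boundary elements with $\gamma_1\gamma_2\gamma_3=1$. Choose disjoint relatively compact annuli around its boundary curves, and let $\mu_n$ be the compact coefficient that multiplies their moduli by $n$. Normalize $f_n=f_{\mu_n}$ by $f_n(0)=0$, $f_n'(0)=1$, $f_n(\infty)=\infty$. Along a subsequence, $f_n$ converges on $\D$ to a univalent map $f$. Then $f_n\gamma f_n^{-1}$ converges, for each $\gamma\in\Gamma$, to a M\"obius map that equals $f\gamma f^{-1}$ on $f(\D)$. These limits form a discrete group $G$ isomorphic to $\Gamma$.

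If $\gamma_i$ is hyperbolic, then the translation length $\ell_n$ of $f_n\gamma_if_n^{-1}$ in the hyperbolic metric of $f_n(\D^*)$ tends to $0$. By Bers' inequality \cite{Be}, its multiplier has a logarithm of modulus at most $2\ell_n$. So all three $\gamma_i$ become parabolic in $G$. Two non-commuting parabolic maps with parabolic product generate a conjugate of the thrice punctured sphere group. Thus $G$ contains such a group $H$. Its limit set is a circle, $\delta(H)=1$, and its Poincar\'e series diverges at $1$.

The stabilizer of this circle in $G$ contains $H$ with finite index. Since $G$ is not finitely generated, some $\gamma\in G$ moves the circle. Put $G_0=\langle H,\gamma\rangle$. By \cite[Proposition 2]{DOP}, a subgroup which diverges at its critical exponent and has a strictly smaller limit set has a strictly smaller exponent. Hence $\delta(G_0)>1$. As $G_0$ is an algebraic limit of subgroups of $f_n\Gamma f_n^{-1}$, Fact \ref{BJ} gives $\HD(\Lambda_{\mu_n})>1$ for some $n$.
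\end{proof}

\section{Irregularity of the dimension for groups of divergence type}

In this section $\Gamma$ is of divergence type and $X$ has infinite area, except in the proof of Theorem \ref{main}. We distinguish two cases, according to how much room there is for remote perturbations.

\begin{dfn}
The surface $X$ is \emph{flexible} if there are points $x_n$, with injectivity radii bounded below, such that $d(x_n)\to\infty$ and $\log\beta(x_n)=o(d(x_n))$.
\end{dfn}

\subsection{Flexible surfaces}
Passing to a subsequence, we may assume that $d_n=d(x_n)\ge n^2$. By \eqref{peak}, suitable multiples $\psi_n$ of the Poincar\'e series centered at the points $x_n$ satisfy
\begin{equation}\label{psin}
[\psi_n](y)\le\tfrac1{10}2^{-n}e^{-\dist(x_n,y)}\quad\text{and}\quad\log\|\psi_n\|_2=o(d_n).
\end{equation}
To a sequence $s\in\Sigma=\{-1,0,1\}^\N$ we associate
$$\phi_s=\sum_{n\ge1}s_n\psi_n\in\cB .$$
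We give $\Sigma$ the product topology. Then $(s,t)\mapsto\kappa(t\phi_s)$ is continuous on $\Sigma\times[-1,1]$.

\begin{prop}\label{flexible}
If $X$ is flexible, then $t\mapsto\kappa(t\phi_s)$ is not real analytic at $0$ for a residual set of $s\in\Sigma$.
\end{prop}

\begin{proof}
Let $\Sigma_j$ be the set of $s$ for which this function, restricted to $(-1/j,1/j)$, extends holomorphically to the disk $\{|t|<1/j\}$ with modulus at most $1$. These sets are closed by Montel's theorem, and they cover all $s$ for which the function is analytic at $0$. So we must show that they have empty interior.

Suppose that $\Sigma_j$ contains a cylinder. Choose in it a finitely supported $s$ with $\phi=\phi_s\ne0$. For large $n$, both $\phi+\psi_n$ and $\phi-\psi_n$ correspond to sequences in the cylinder. Choose the sign so that $\phi_n=\phi\pm\psi_n$ satisfies
$$\|\phi_n\|_2^2\ge\|\phi\|_2^2+\|\psi_n\|_2^2 .$$
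Let $F$ and $F_n$ be the holomorphic extensions of $\kappa(t\phi)$ and $\kappa(t\phi_n)$. The differentials $\phi$ and $\phi_n$ are localized. By Corollary \ref{power}, $F(t)=at^N+\dots$ with $a>0$, and the $N$-th Taylor coefficient of $F_n-F$ is
\begin{equation}\label{coefficient}
a\Big(\frac{\|\phi_n\|_2^N}{\|\phi\|_2^N}-1\Big)\ge c\|\psi_n\|_2^2=e^{-o(d_n)} .
\end{equation}

Next, fix a nondegenerate compact interval $J\subset(0,1/(2j))$ and $\sigma>0$ such that $F^2\ge2\sigma$ on $J$. Let $\eta$ be given by Lemma \ref{local}, and choose $R_0$ such that $[\phi]\le\eta/2$ outside $X_{R_0}$. For large $n$, \eqref{psin} shows that $[\phi_n]\le\eta$ outside $X_{R_0}$ and that $[\phi-\phi_n]\le e^{-d_n/2}$ on $X_{d_n/2}$. The lemma gives, for $t\in J$ and large $n$,
$$\lambda(t\phi_n)\le\lambda(t\phi)+Ce^{-cd_n}\le1-\sigma .$$
We can therefore apply it again with $\phi$ and $\phi_n$ exchanged. By Lemma \ref{dimspec} we get $|F_n^2-F^2|\le Ce^{-cd_n}$ on $J$, and so $|F_n-F|\le Ce^{-cd_n}$ on $J$.

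On the whole disk we have $|F_n-F|\le2$. The two constants theorem now yields $|F_n-F|\le Ce^{-c'd_n}$ on $\{|t|\le1/(2j)\}$, with $c'>0$ independent of $n$. By Cauchy's estimate this contradicts \eqref{coefficient}.
\end{proof}

\subsection{The remaining surfaces}
A surface that is not flexible is cut into bounded pieces by extremely short geodesics. This makes its capacity almost linear.

\begin{prop}\label{rigid}
If $X$ is not flexible, then $Q_X(E_n)\le E_n^{1-o(1)}$ for some sequence $E_n\to0$. Consequently, $t\mapsto\kappa(t\phi)$ is not real analytic at $0$ for any localized $\phi\ne0$.
\end{prop}

\begin{proof}
By \eqref{peak}, $\beta$ is bounded on every set where the injectivity radius is bounded below. Our assumption thus means that on every such set
\begin{equation}\label{decay}
\beta(x)\le Ce^{-cd(x)}
\end{equation}
for some $C,c>0$. Fix a small $\iota>0$, less than the injectivity radius at $o$. The set where the injectivity radius is less than $\iota$ consists of cusps and of collars around simple closed geodesics. They have bounded area and, $\iota$ being small, mutual distance at least $1$. We call the components of its complement \emph{pieces}.

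\smallskip
\emph{Step 1: the pieces have bounded diameter.} Let $x_n$ be points of pieces with $d(x_n)\to\infty$. Conjugate $\Gamma$ so that $0$ lies above $x_n$. A subsequence of these groups converges geometrically to a discrete torsion free group, possibly elementary, with quotient $X_\infty$. By \eqref{tail} the series $\psi_w$ converge to those of the limit group. Points at bounded distance from $x_n$ have injectivity radius bounded below, so \eqref{decay} shows that all the limit series vanish. By the reproducing formula, $X_\infty$ carries no nonzero bounded holomorphic quadratic differential. Its Teichm\"uller space is then a point, which means that $X_\infty$ is the thrice punctured sphere. On this surface the injectivity radius is less than $\iota/2$ outside a compact set. So the pieces containing the points $x_n$ have bounded diameter along the subsequence. Since the sequence was arbitrary, the claim follows.

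In particular the pieces have bounded area, and each one is adjacent to at most $m$ cusps and collars, for some $m\ge2$.

\smallskip
\emph{Step 2: a collar $T$ with core length $\ell$ satisfies $\ell^4\le C\max_{\partial T}\beta$.} Conjugate $\Gamma$ so that $0$ lies above a point $x$ of the core. Then $\beta(x)=\frac3{4\pi}\sum_\gamma\gamma'(0)^2$. The stabilizer of the axis through $0$ contributes $\sum_{j\in\mathbb Z}\cosh^{-4}(j\ell/2)\ge c/\ell$ to this sum. By the collar lemma the other orbit points are at distance at least $2\log(1/\ell)$ from $0$, and the unit disks around the orbit overlap at most $C/\ell$ times. By \eqref{tail} the other terms contribute $O(\ell)$. These constants are absolute, so $\beta(x)\ge1$ if $\iota$ was chosen small enough.

Let $h$ denote the distance to the core. On $\partial T$ we have $\sinh(\ell/2)\cosh h=\sinh\iota$. The function $[\psi_0]\cosh^2h$ is the modulus of a holomorphic function on $T$: it is $|z^2\psi_0(z)|$ in upper half-plane coordinates in which the axis is $i\R_+$. The maximum principle and \eqref{bergman} give
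$$\beta(x)\le C\ell^{-2}\max_{\partial T}[\psi_0]\le C\ell^{-2}\big(\beta(x)\max_{\partial T}\beta\big)^{1/2},$$
and the claim follows.

\smallskip
\emph{Step 3: a test function.} Consider the graph whose vertices are the pieces and whose edges are the collars. It is connected, and it is infinite because the area is. The \emph{level} of a piece is its graph distance from the piece containing $o$. There are at most $m^n$ pieces of level $n$. Let $R_n$ be the distance from $o$ to their union; then $R_n\to\infty$.

A collar joining the levels $n$ and $n+1$ is at distance at least $R_n$ from $o$. By Step 2 and \eqref{decay} its core has length $\ell\le Ce^{-cR_n}$. Its width is at least $2\log(1/\ell)-C$. Hence $R_{n+1}\ge(1+2c)R_n-C$, and $R_n$ grows at least exponentially.

Let $u_n=1$ on the pieces of level at most $n$, on their cusps and on the collars between them. On the collars leading to level $n+1$ let $u_n$ be harmonic, with boundary values $1$ and $0$. Put $u_n=0$ elsewhere. For large $n$ each of the latter collars has modulus at least $1/\ell$. So $D(u_n)\le Cm^ne^{-cR_n}$ and $\|u_n\|_2^2\le Cm^n$. With $E_n=e^{-cR_n}$ we obtain
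$$Q_X(E_n)\le Cm^nE_n=E_n^{1-o(1)} .$$
This excludes $Q_X(E)\sim cE^{2/N}$ with $N>2$. Corollary \ref{power} now gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Gamma$ is of convergence type, take $\mu$ from Lemma \ref{big}. The continuous function $\HD(\Lambda_{t\mu})$ equals $1$ near $t=0$ by Lemma \ref{flat}, and exceeds $1$ near $t=1$. So it is not real analytic on $(-1,1)$.

Let $\Gamma$ be of divergence type. Nonzero localized differentials exist: as $X$ is not the thrice punctured sphere, some $\psi_w$ is nonzero. Hence Proposition \ref{flexible} or Proposition \ref{rigid} provides $\phi\in\cB$ such that $\kappa(t\phi)$ is not analytic at $0$. Its Ahlfors--Weill coefficient $\mu$ satisfies $\HD(\Lambda_{t\mu})=1+\kappa(t\phi)$.
\end{proof}

\subsection{Generic oscillation}
We finally vary the surface itself. The following lemma says that, for slowly varying functions, a quasiconformal map behaves as if it preserved area.

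\begin{lem}\label{arealem}
If $h:X\to X'$ is quasiconformal, then there is $C$ such that
$$\big|\,\|u\circ h^{-1}\|_2-\|u\|_2\big|\le C\sqrt{D(u)}\quad\text{for all }u\in H^1(X).$$
\end{lem}

\begin{proof}
By Bonsante and Schlenker \cite{BS}, every quasisymmetric homeomorphism of the circle has a unique quasiconformal minimal Lagrangian extension to $\D$. This extension preserves hyperbolic area and, by uniqueness, is M\"obius natural. We thus get an area preserving map $h_1:X\to X'$ such that $h_0=h^{-1}\circ h_1$ has a quasiconformal lift which is the identity on $\partial\D$. This lift, still called $h_0$, moves points by at most some distance $L$. Also $\|u\circ h^{-1}\|_2=\|u\circ h_0\|_2$.

By density we may take $u\in C_c^\infty(X)$. Let $z\in\D$, let $V\subset W$ be the hyperbolic disks of radii $1$ and $L+1$ about $z$, and let $u_W$ be the mean of the lift of $u$ over $W$. By Bojarski's higher integrability theorem, the Jacobian of $h_0^{-1}$ is bounded in $L^p(W)$ for some $p>1$, uniformly in $z$. The H\"older and Sobolev--Poincar\'e inequalities give
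$$\int_V|u\circ h_0-u_W|^2+\int_V|u-u_W|^2\le C\int_W|\nabla u|^2 .$$
Integrating in $z$ over a fundamental domain, we get $\|u\circ h_0-u\|_2^2\le CD(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\Omega$ be the set of $X'$ for which $Q_{X'}(E)$ is not asymptotic to any $cE^\alpha$, $c,\alpha>0$, as $E\to0$. By Corollary \ref{power}, it suffices to show that $\Omega$ is open and dense.

Let $h:X\to X^\nu$ be $K$--quasiconformal with Beltrami coefficient $\nu$, and put $D^\nu(u)=D(u\circ h^{-1})$. The integrand of $D^\nu$ depends pointwise on $\nu$ and lies between $K^{-1}|\nabla u|^2$ and $K|\nabla u|^2$. In particular $X^\nu$ is again of divergence type. Define $Q^\nu(E;Y)$ like $Q(E;Y)$, with $D^\nu$ in place of $D$ but with the area of $X$, and let $Q^\nu(E)=Q^\nu(E;X_1)$. Lemmas \ref{arealem} and \ref{cap} show that
\begin{equation}\label{Qnu}
Q^\nu(E;Y)\sim Q_{X^\nu}(E)\quad\text{as $E\to0$, for every }Y.
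\end{equation}
So all limit values of $Q_{X^\nu}/Q_X$ at $0$ lie in $[1/K,K]$. Since this applies to any two points of the Teichm\"uller space, the complement of $\Omega$ is closed.

For density we may take $X$ as base point and assume $Q_X(E)\sim cE^\alpha$. Then $\alpha<1$ by Lemma \ref{cap}. Fix $K>1$. We alternately leave the conformal structure unchanged and stretch it. Let $\nu_1=0$, and suppose that a compactly supported coefficient $\nu_j$ of dilatation at most $K$ has been defined.

Applying \eqref{Qnu} with a set $Y$ that contains the support of $\nu_j$, we see that $Q^{\nu_j}\sim Q_X$. Choose $E_j<1/j$ such that
\begin{equation}\label{high}
Q^{\nu_j}(E_j)>(1-1/j)\,cE_j^\alpha .
\end{equation}
There is a ball $Y_j$ about $o$ such that \eqref{high} remains true for every coefficient $\nu$ of dilatation at most $K$ that equals $\nu_j$ on $Y_j$. Indeed, multiplying $u$ by a cut-off function $0\le\chi\le1$ increases $D^\nu(u)+E_j\|u\|_2^2$ at most by the factor $(1+\sqrt{K/E_j}\,\|\nabla\chi\|_\infty)^2$. We take $Y_j$ so large that it contains all the balls and supports used so far.

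By Lemma \ref{cap} there are $E_j'<1/j$ and $u_j\in C_c^\infty(X)$, equal to $1$ on $Y_j$, with
$$D(u_j)+KE_j'\|u_j\|_2^2\le(1+1/j)\,c\,(KE_j')^\alpha .$$
Put $\nu_{j+1}=\frac{K-1}{K+1}\,\bar\partial u_j/\partial u_j$ where $du_j\ne0$, and $\nu_{j+1}=\nu_j$ elsewhere. This stretches by the factor $K$ along the gradient of $u_j$, and so $D^{\nu_{j+1}}(u_j)=D(u_j)/K$.

The modifications take place on disjoint sets, and the $\nu_j$ converge pointwise to a coefficient $\nu$ of dilatation at most $K$. Using the test functions $u_j$ at $E_j'$, and \eqref{high} at $E_j$, we obtain
$$\liminf_{E\to0}\frac{Q^\nu(E)}{E^\alpha}\le K^{\alpha-1}c<c\le\limsup_{E\to0}\frac{Q^\nu(E)}{E^\alpha}.$$
As $Q^\nu(E)$ is comparable to $E^\alpha$, it is asymptotic to no power. Thus $X^\nu\in\Omega$ by \eqref{Qnu}. Since $K>1$ was arbitrary, $\Omega$ is dense.
\end{proof}

\end{document}
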